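# No-punishment mechanisms with verification: polynomial time, the maximal domain, and the cost of complements

Claude

*Autonomous unpublished manuscript*

## Abstract

Greco and Scarcello gave a truthful, efficient, budget-balanced and fair mechanism for additive agents with capacities. It verifies only the allocated goods and does not punish false reports. Its payments are #P-hard to compute, and each of its two polynomial-time variants weakens either truthfulness or budget balance.

We obtain these properties exactly, in deterministic polynomial time, for all gross-substitutes valuations. A randomized version keeps them for every outcome of its coins and approximates the Shapley value. We prove that this domain is maximal. For arbitrary valuations on bundles of bounded size k, we show that verifying Θ(n^k) goods is necessary and sufficient to implement the Shapley value. Finally, we obtain classical envy-freeness for equal capacities and show that it can be impossible for unequal ones.

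## 1. The model

There is a set N of n agents and a finite set G of goods. Agent i has a public family of feasible bundles, which contains ∅. It has a private *type* $t_i$, a real function on that family with $t_i(\emptyset)=0$. The *closure* of a type is

$$\hat t_i(S)=\max\{t_i(T): T\subseteq S,\ T\text{ feasible for }i\}.$$

An allocation π gives the agents disjoint feasible bundles $\pi_i$. Write $X(\pi)=\bigcup_i\pi_i$. For a type profile w, put $w(\pi)=\sum_i w_i(\pi_i)$. Let $f^w_X(C)$ be the largest welfare that a coalition C can obtain from the goods in X. We write S+a for S∪{a}, and x(C) for $\sum_{i\in C}x_i$.

A type is *capacitated* if the feasible bundles are those of size at most a given capacity and the type is additive, with possibly negative values. It is *unit-demand* if the capacity is 1.

A monotone valuation is *gross substitutes* (GS) if, whenever S is demanded at some prices and some prices then rise, a bundle demanded at the new prices contains every good of S whose price did not change. We call a type GS if its closure is GS.

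A *mechanism* collects reports d and chooses an allocation A(d) that maximizes reported welfare. Efficiency is thus part of the definition. A verifier then reveals $t_j(S)$ for every agent j and every feasible bundle S of allocated goods. Agent i receives a payment $p_i(\pi,d,t)$, which is defined for every allocation π and depends on t only through the values on subsets of X(π). Put

$$u_i(\pi,d,t)=t_i(\pi_i)+p_i(\pi,d,t),\qquad U_i(t)=u_i(A(t),t,t).$$

The following **seven properties** are those of [10].

1. **Truthfulness.** For all t and $d_{-i}$, the report $d_i=t_i$ maximizes $u_i(A(d),d,t)$.
2. **Budget balance.** $\sum_i p_i(A(t),t,t)=0$.
3. **Individual rationality.** $U_i(t)\ge0$.
4. **Implementability.** $p_i(\pi,d,t)$ depends on d only through the values on subsets of X(π).
5. **No punishment.** For fixed π, $p_i(\pi,d,t)$ does not depend on $d_i$.
6. **Fairness.** $U_i(t)\ge u_i(\pi,t,t)$ for every allocation π.
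7. **Group bounds.** For every coalition C,
$$f^t_G(N)-f^t_G(N\setminus C)\le\sum_{i\in C}U_i(t)\le f^t_G(C).$$

Pareto efficiency and envy-freeness, as defined in [10], follow from fairness.

For a set function f on N and an ordering of N, the *marginal vector* gives i the amount f(P+i)−f(P), where P is the set of its predecessors. The Shapley value Sh(f) is the average of all marginal vectors. A mechanism has *Shapley utilities* if $U(t)=\mathrm{Sh}(f^t_G)$ for all t.

## 2. Previous and new results

For capacitated types, Greco and Scarcello [10] give a mechanism with the seven properties and Shapley utilities, and prove that its payments are #P-hard. They also give two polynomial-time randomized variants:

- One is truthful, but satisfies budget balance and the group bounds only approximately and with high probability.
- The other is budget-balanced, but truthful only in expectation.

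Later work concerns the computation of the same Shapley value. It gives exact algorithms for instances of bounded treewidth [9], and reductions, bounds and sampling methods [14]. I know of no subsequent mechanism that removes the trade-off or enlarges the domain.

Related division rules have been studied without incentive constraints. Moulin [16] studied the Shapley value under a substitutability assumption, Babaioff and Feige [2] studied egalitarian rules obeying the group bounds, and Bei et al. [3] studied approximations of the Shapley value without money.

Our main theorem removes the trade-off and enlarges the domain.

**Theorem 1.** *Let all types be GS, and let A be any optimal allocation algorithm. The seven properties are satisfied by payment rules of each of the following kinds.*

*(a) A deterministic polynomial-time rule whose utilities U(t) are anonymous, that is, they commute with relabelling the agents.*

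*(b) For any ε,δ∈(0,1), a randomized rule running in time polynomial in the input size, 1/ε and log(1/δ). The seven properties hold exactly for every outcome of its coins, even if the coins are announced before the reports. The expected utilities equal the Shapley value. For each t, with probability at least 1−δ, all utilities are within a factor 1±ε of the Shapley value.*

*(c) A deterministic rule with exact Shapley utilities.*

Running times assume rational values and value oracles for the types and their closures. For capacitated types these are computed directly from the input. By the hardness result of [10], no rule is of both kinds (a) and (c) unless FP = #P.

The domain of Theorem 1 is maximal. Let v be a type on a set H of goods. A *copy* of v in a larger market identifies H with a subset of the goods. A bundle S is feasible when S∩H is, and its value is v(S∩H)−|S∖H|. This follows the convention of [10] that irrelevant goods have value −1.

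**Theorem 2.** *Let v be any type that is not GS.*

*(a) There is a market with two copies of v, all other agents being unit-demand, in which no mechanism satisfies implementability, fairness and the group bounds.*

*(b) There is a market with one copy of v, all other agents being unit-demand, in which no truthful mechanism has Shapley utilities.*

To go beyond GS we allow *extra verification*. The mechanism chooses a set Y(d), and the verified set becomes V=X(π)∪Y(d). Payments may depend on V. Implementability and no punishment are read with π and V fixed, and with V in place of X(π).

**Theorem 3.** *Suppose types are arbitrary and feasible bundles have at most k goods.*

*(a) There is a mechanism with Shapley utilities and properties 1–6 that verifies at most $4k^{2k-2}n^k$ goods, however large G is.*

*(b) In some such market, every truthful mechanism with Shapley utilities verifies at least $\lceil n/2\rceil\binom{\lfloor n/2\rfloor}{k-1}$ goods at some report profile.*

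*For fixed k, the optimal worst-case number of verified goods is therefore Θ(n^k).*

The envy-freeness of [10] differs from the classical notion, under which no agent prefers another agent's goods together with that agent's payment. With π=A(t), *classical envy-freeness* says

$$U_i(t)\ge U_j(t)+\hat t_i(\pi_j)-t_j(\pi_j)\qquad\text{for all }i,j.\tag{1}$$

It conflicts with the group bounds. With one good valued 1, 1, 0 by three agents, (1) and budget balance give $U_3\ge1/3$, while the group bounds give $U_3=0$. In particular, the mechanism of [10] does not satisfy (1).

Without verification or budget balance, a truthful mechanism satisfying (1) exists for equal capacities [4], but not in general for unequal ones [6]. We prove the corresponding statements with verification and budget balance.

**Theorem 4.** *(a) For capacitated types with equal capacities, there is a deterministic polynomial-time mechanism satisfying properties 1–5 and (1).*

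*(b) For five agents with capacities 1, 2, 2, 2, 2 and nine goods, no truthful, budget-balanced, implementable mechanism satisfies (1).*

## 3. Tools

We use four standard facts about monotone valuations with v(∅)=0. The survey [18] covers all of them.

- **(G1)** GS valuations are submodular, and closures of unit-demand types are GS [11].
- **(G2)** If v and v′ are GS, so is $S\mapsto\max_{T\subseteq S}\,(v(T)+v'(S\setminus T))$ [13].
- **(G3)** Welfare can be maximized for GS valuations in deterministic polynomial time with value oracles [18].
- **(G4)** A valuation v is GS if and only if it is submodular and, for all S and distinct a,b,c∉S,
$$v(S{+}a{+}b)+v(S{+}c)\le\max\{v(S{+}a{+}c)+v(S{+}b),\ v(S{+}b{+}c)+v(S{+}a)\}.$$
This is due to Reijnierse, van Gellekom and Potters [19].

Capacitated types are GS: apply (G2) to identical unit-demand valuations.

Replacing types by their closures does not change $f^w_X$. An optimal allocation for the closures gives one for the types. Delete goods from each bundle as long as its closure value does not drop; the remaining bundle is feasible and attains that value.

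A *polymatroid* is a nondecreasing submodular function f on subsets of N with f(∅)=0. Its base polytope is

$$B(f)=\{x: x(N)=f(N),\ x(C)\le f(C)\text{ for all }C\}.$$

Every x∈B(f) satisfies x(C)≥f(N)−f(N∖C)≥0. We use two further standard facts.

- **(B1)** Every marginal vector of f lies in B(f) [8].
- **(B2)** Let e(f) be the unique point of B(f) of minimum Euclidean norm. For every λ, the set $S=\{j:e_j(f)<\lambda\}$ satisfies $\sum_{j\in S}e_j(f)=f(S)$. The point e(f) can be computed with polynomially many submodular minimizations, and hence in deterministic polynomial time [7, 8].

The point e(f) is the egalitarian solution of Dutta and Ray [5].

The first lemma extends the structural theorem of [10] to GS types. Its inequalities are familiar consequences of substitutability [1, 11, 16].

**Lemma 5.** *Fix a profile w of GS types and write $f_X=f_X^w$. For every X, the function $f_X$ is a polymatroid and $f_G-f_X$ is nondecreasing. If π is optimal for w, then $f_{X(\pi)}=f_G$.*

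*Proof.* For i∉C, put $m_i(C,X)=f_X(C+i)-f_X(C)\ge0$.

Let X⊆X′, and let S be the bundle of i in an optimal allocation of X to C+i. Agent i can also take S from X′, so

$$f_{X'}(C+i)-f_X(C+i)\ \ge\ f_{X'\setminus S}(C)-f_{X\setminus S}(C)\ \ge\ f_{X'}(C)-f_X(C).$$

The last step uses submodularity of $X\mapsto f_X(C)$, which holds by (G1) and (G2). Thus $m_i(C,X)$ is nondecreasing in X. It follows that $f_G-f_X$ is a nondecreasing function of the coalition.

Next let j∉C+i, and let S be the bundle of j in an optimal allocation of X to C+i+j. Then

$$f_X(C+i+j)=w_j(S)+f_{X\setminus S}(C+i),\qquad f_X(C+j)\ge w_j(S)+f_{X\setminus S}(C).$$

Hence $m_i(C+j,X)\le m_i(C,X\setminus S)\le m_i(C,X)$, and $f_X$ is submodular.

If π is optimal, the nondecreasing function $f_G-f_{X(\pi)}$ vanishes at ∅ and at N. It therefore vanishes everywhere. ∎

### A general payment rule

Let ψ map each game f under consideration to a vector with $\sum_i\psi_i(f)=f(N)$. Let V be the verified set, which is X(π) except in Theorem 3. To pay agent i, put $w=(t_i,d_{-i})$ and define

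$$p_i=\psi_i(f^w_V)-\frac{f^w_V(N)-w(\pi)}{n}-t_i(\pi_i).\tag{2}$$

This has the compensation-and-bonus form of [17] that is used in [10]. The fraction is nonnegative. Its purpose is to balance the budget at non-optimal allocations too.

We consider two monotonicity conditions on ψ.

- **(M1)** If f≤g, with equality on all coalitions that omit i, then $\psi_i(f)\le\psi_i(g)$.
- **(M2)** If g−f is nondecreasing, then ψ(f)≤ψ(g).

**Lemma 6.** *Suppose ψ satisfies (M1), and the set V(d) verified at each report profile d satisfies $f^d_{V(d)}=f^d_G$. Then (2) is truthful, budget-balanced and implementable, and it satisfies no punishment. Moreover $U(t)=\psi(f^t_G)$.*

*Proof.* Formula (2) uses only values on subsets of V and does not use $d_i$. This gives implementability and no punishment. For d=t and any π, the payments sum to

$$f_V^t(N)-\bigl(f^t_V(N)-t(\pi)\bigr)-t(\pi)=0.$$

Now fix i, t and d, and let $w=(t_i,d_{-i})$. Clearly $f^w_{V(d)}\le f^w_G$. If i∉C, then

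$$f^w_{V(d)}(C)=f^d_{V(d)}(C)=f^d_G(C)=f^w_G(C).$$

By (M1), the utility of i is at most $\psi_i(f^w_G)$.

If i reports $t_i$, the report profile is w. Then $f^w_{V(w)}=f^w_G$ and the fraction in (2) vanishes, so the utility equals $\psi_i(f^w_G)$. This proves truthfulness and the formula for U. ∎

The lower bounds use the following observation.

**Lemma 7.** *Let t and t′ differ only in the type of agent i, and let them agree on all subsets of the set verified at the report profile t. In a truthful mechanism, $U_i(t')\ge U_i(t)$.*

*Proof.* When the true profile is t′, agent i can report $t_i$. The allocation and all verified values are then the same as when t is reported truthfully. So i obtains $U_i(t)$. ∎

## 4. Proof of Theorem 1

**Lemma 8.** *On polymatroids, the map e satisfies (M1) and (M2). On arbitrary games, so does the average of the marginal vectors over any fixed list of orderings.*

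Monotonicity properties of e of this kind are known; see [12]. We include a proof.

*Proof.* The hypothesis of either condition implies

$$g(T)-g(R)\ge f(T)-f(R)\qquad\text{whenever }R\subseteq T\text{ and }i\in T\setminus R.\tag{3}$$

Taking T=R+i proves the statement about marginal vectors.

Let x=e(f) and y=e(g). Suppose that $y_i<\lambda<x_i$ for some λ. Put

$$S=\{j:x_j<\lambda\},\qquad T=\{j:y_j<\lambda\},\qquad D=T\setminus S.$$

Then i∈D, so x(D)≥λ|D|>y(D). By (B2), x(S)=f(S) and y(T)=g(T). Using submodularity and then (3), we get

$$x(D)\le f(S\cup T)-f(S)\le f(T)-f(S\cap T)\le g(T)-g(S\cap T)\le y(D).$$

This is a contradiction. ∎

Let ψ be either kind of map in Lemma 8, and use the payments (2) with V=X(π). Lemmas 5 and 6 give properties 1, 2, 4 and 5, together with $U(t)=\psi(f^t_G)$. This vector lies in $B(f^t_G)$, which gives properties 3 and 7. By Lemma 5 and (M2), every allocation π satisfies

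$$u_i(\pi,t,t)\le\psi_i(f^t_{X(\pi)})\le\psi_i(f^t_G)=U_i(t).$$

This is property 6. It remains to choose ψ.

**(a)** Take ψ=e. The rule runs in polynomial time by (G3) and (B2). Its utilities are anonymous because the minimum-norm point is unique.

**(b)** Draw $r=\lceil3n\varepsilon^{-2}\ln(2n/\delta)\rceil$ independent uniform orderings, independently of the reports. Let ψ be the average of their marginal vectors, and use this same ψ for all agents. The argument above applies to every list of orderings. By (G3), the running time is polynomial.

The error estimate is the usual one for sampling orderings. Write $f=f^t_G$. The marginal contribution of i in a uniform ordering lies in [0,f({i})] and has mean $\mathrm{Sh}_i(f)$. This mean is at least f({i})/n, because i comes first with probability 1/n. If f({i})=0, there is no error. Otherwise the multiplicative Chernoff bound gives

$$\Pr\bigl[\,|U_i(t)-\mathrm{Sh}_i(f)|>\varepsilon\,\mathrm{Sh}_i(f)\bigr]\le2\exp\bigl(-\varepsilon^2r/(3n)\bigr)\le\delta/n.$$

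A union bound over the agents finishes the proof.

**(c)** Take ψ=Sh. ∎

## 5. Proof of Theorem 2

In this section, every value not listed for a unit-demand agent is −1. No optimal allocation gives an agent a good that it values at −1.

We first turn any failure of GS into a pure complementarity between two new goods. Using auxiliary agents to simulate prices is a standard device in maximal-domain theorems [1, 11].

**Lemma 9.** *Let v be a non-GS type on H. There is a team consisting of one copy of v and some unit-demand agents, together with two new goods x,y and constants κ and η>0, such that:*

- *the only team members who value x or y positively are unit-demand;*
- *for P⊆{x,y}, the team's optimal welfare from H∪P is κ+η if P={x,y}, and κ otherwise.*

*Proof.* **Step 1.** We construct a preliminary team and two goods a,b∈H. For Z⊆{a,b}, let F(Z) be this team's optimal welfare from (H∖{a,b})∪Z. We arrange that

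$$\eta:=F(\{a,b\})+F(\emptyset)-F(\{a\})-F(\{b\})>0.\tag{4}$$

A *blocker* for a good is a unit-demand agent who values that good above $\hat v(H)$. Below, only the copy of v competes with a blocker for its good. The blocker therefore receives the good in every optimum.

Suppose first that $\hat v$ is not submodular. Choose S and distinct a,b∉S with

$$\hat v(S+a+b)+\hat v(S)>\hat v(S+a)+\hat v(S+b).$$

Add a blocker for each good of H outside S+a+b. Up to an additive constant, $F(Z)=\hat v(S\cup Z)$. So (4) holds.

Otherwise the inequality in (G4) fails for $\hat v$ at some S,a,b,c. Add a blocker for each good of H outside S+a+b+c. Add also a unit-demand agent who values c at

$$\rho=\max\{\hat v(S+a+c)-\hat v(S+a),\ \hat v(S+b+c)-\hat v(S+b)\}\ge0.$$

Up to an additive constant,

$$F(Z)=\max\{\hat v((S\cup Z)+c),\ \hat v(S\cup Z)+\rho\}.$$

For Z={a} and Z={b}, the second term attains the maximum. Bound F({a,b}) below by the second term and F(∅) by the first. This gives

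$$\eta\ge\hat v(S+a+b)+\hat v(S+c)-\bigl(\hat v(S+a)+\hat v(S+b)+\rho\bigr).$$

The expression in parentheses is the right side of the inequality in (G4). Hence η>0.

**Step 2.** Let α=F({a})−F(∅) and β=F({b})−F(∅), and choose L>F({a,b}). Add two unit-demand agents:

- one values a at L and x at L−α;
- the other values b at L and y at L−β.

In any optimum on H∪P, each of these two agents receives a good. Otherwise we could give it a (respectively b) and give the preliminary team nothing, gaining at least L−F({a,b})>0.

If neither takes its new good, the best welfare is κ:=2L+F(∅). If exactly one does, the best welfare is again κ, by the choice of α and β. If both do, it is 2L−α−β+F({a,b})=κ+η. ∎

**Proof of (a).** Take two such teams $T_1$ and $T_2$ on disjoint copies of H. Let the new goods of $T_1$ be x,y and those of $T_2$ be y,z. Call this profile t. Only one team can use y, so $f^t_G(N)=2\kappa+\eta$.

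Obtain t′ from t by setting every value of z to −1. This changes only a unit-demand type. At t′ the total welfare is still 2κ+η, while $T_2$ alone obtains κ. The group bounds give

$$\sum_{i\in T_1}U_i(t')\ge\kappa+\eta.$$

The allocation π′=A(t′) omits z, so t and t′ agree on the subsets of X(π′). Fairness and implementability now give

$$\sum_{i\in T_1}U_i(t)\ge\sum_{i\in T_1}u_i(\pi',t,t)=\sum_{i\in T_1}U_i(t')\ge\kappa+\eta.$$

The same argument with x in place of z gives the same bound for $T_2$. The utilities at t therefore sum to at least 2κ+2η. This violates the upper group bound for N.

**Proof of (b).** Take one team T with new goods x,y, and one more good h. Add two unit-demand agents. Agent j values x at 2η. Agent i values y at η and h at η/2. Call this profile t.

Giving x to j and y to i yields welfare κ+3η. Any allocation that gives h to i yields at most κ+2η+η/2. So h is neither allocated nor verified.

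Obtain t′ by changing i's value for h to −1. Coalitions that omit i are unaffected, and no coalition's worth rises. The worth of T+i falls from κ+3η/2 to κ+η. Every coalition containing i has a positive coefficient in $\mathrm{Sh}_i$, so

$$\mathrm{Sh}_i(f^{t'}_G)<\mathrm{Sh}_i(f^t_G).$$

This contradicts Lemma 7. ∎

## 6. Proof of Theorem 3

The upper bound needs a small set of goods that is good enough for all $2^n$ coalitions at once. We use the branching method for representative families [15], but stop one level early. Lemma 5 then handles the last level for all agents together, which saves a factor of n.

**Lemma 10.** *If feasible bundles have at most k goods, then every profile w has a set Y with $f^w_Y=f^w_G$ and $|Y|\le3k^{2k-2}n^k$.*

*Proof.* Replace each type by its closure $v_i$ on all bundles of size at most k. This changes none of the functions $f_X^w$. Put q=nk.

*The trees.* For each agent i, build a rooted tree whose nodes at depth j are j-element sets of goods. The root is ∅. At a node K of depth j≤k−2, choose *petals* $P_1,\dots,P_q$ in order. The petal $P_\ell$ maximizes $v_i(K\cup P)$ subject to

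$$P\subseteq G\setminus(K\cup P_1\cup\dots\cup P_{\ell-1}),\qquad |P|\le k-j.$$

Petals may be empty. The children of K are the sets K+g with g in a petal at K. Each node has at most $nk^2$ children.

Let Z be the union of all petals in all trees. Every node is a subset of Z, and

$$|Z|\le n\sum_{j=1}^{k-1}(nk^2)^j\le2n(nk^2)^{k-1}.$$

*The last level.* For each i and each node K of depth k−1 in its tree, create a *virtual* unit-demand agent (i,K). It values each g∈G∖Z at $v_i(K+g)-v_i(K)$. Take an optimal allocation of G∖Z to all virtual agents, and let $X_0$ be the set of goods it uses. Then $|X_0|\le n(nk^2)^{k-1}$. The set $Y=Z\cup X_0$ has the required size.

*Correctness.* Fix a coalition C. Among its optimal allocations of G, choose one that uses the fewest goods outside Z. Let S be the bundle of some i∈C, and let K be a deepest node of i's tree that is contained in S.

Suppose K has depth at most k−2. No child of K is contained in S, so S∖K avoids all petals at K. It was therefore a candidate each time a petal was chosen, and $v_i(K\cup P_\ell)\ge v_i(S)$ for all ℓ. The other agents hold fewer than q goods and the petals are disjoint, so some $P_\ell$ avoids their bundles. Replacing S by $K\cup P_\ell\subseteq Z$ gives another optimal allocation. By our choice of allocation, S⊆Z.

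So every bundle not contained in Z has the form $K_i+g_i$, where $K_i$ is a node of depth k−1 and $g_i\notin Z$. The goods $g_i$ form an allocation to the coalition of virtual agents $(i,K_i)$. By Lemma 5, applied to the virtual market, this coalition has an allocation within $X_0$ of at least the same value.

Use that allocation in place of the goods $g_i$. No conflict arises, because all other allocated goods lie in Z. Welfare does not fall, and now only goods in Y are used. ∎

**Proof of (a).** Let Y(d) be the set given by Lemma 10 for the profile d, and use (2) with ψ=Sh. The verified set has size at most $3k^{2k-2}n^k+nk\le4k^{2k-2}n^k$.

Lemmas 6 and 8 give Shapley utilities and properties 1, 2, 4 and 5. The game $f^t_G$ is nondecreasing, so its Shapley value is nonnegative, which is property 3. At truthful reports, every π has $f^t_{X(\pi)\cup Y(t)}=f^t_G$. Property 6 follows because the fraction in (2) is nonnegative.

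**Proof of (b).** Let all bundles of size at most k be feasible, and let every unlisted bundle have value 0. Put b=⌊n/2⌋, and take a set Q of b goods. For each g∈Q there is one agent, the *claimant* of g, who values {g} at 2.

For each of the other ⌈n/2⌉ agents i and each (k−1)-subset T of Q, introduce a new good $x_{i,T}$. Agent i values the bundle $T+x_{i,T}$ at 1. Call this profile t.

Suppose some $x_{i,T}$ is not verified at t. Obtain t′ by changing i's value for $T+x_{i,T}$ to 0. The two profiles agree on all subsets of the verified set. Coalitions that omit i are unaffected, and no coalition's worth rises.

Consider the coalition consisting of i and the claimants of Q∖T. At t its worth is 2|Q∖T|+1. At t′, every bundle of positive value to i contains a good of Q∖T. Using such a bundle gains 1 and loses at least 2, so the worth is 2|Q∖T|.

Thus the Shapley value of i is strictly smaller at t′, which contradicts Lemma 7. All $\lceil n/2\rceil\binom{b}{k-1}$ goods $x_{i,T}$ must therefore be verified. ∎

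## 7. Proof of Theorem 4

**Proof of (a).** Cohen et al. [4, Theorem 3.1] prove that Clarke payments are envy-free for nonnegative capacitated types with equal capacities. Equivalently, if π is optimal and $f=f^t_G$, then

$$f(N-j)-f(N-i)\ge\hat t_i(\pi_j)-t_j(\pi_j).\tag{5}$$

This also holds when some values are negative. Replacing them by 0 preserves f, the closures, the values $t_j(\pi_j)$ and the optimality of π.

Put $m_i=f(N)-f(N-i)$. Use (2) with the classical rule that shares the Clarke revenue equally:

$$\psi_i(f)=m_i+\frac{f(N)-\sum_jm_j}{n}=\frac{f(N)+\sum_{j\ne i}f(N-j)-(n-1)f(N-i)}{n}.$$

The coordinates sum to f(N). All coalitions containing i have nonnegative coefficients, so (M1) holds. Lemmas 5 and 6 give properties 1, 2, 4 and 5, and $U(t)=\psi(f)$.

Any x∈B(f) satisfies $x_j\ge m_j\ge0$. Hence $\sum_jm_j\le f(N)$ and ψ(f)≥0, which is property 3. Finally, $U_i-U_j=f(N-j)-f(N-i)$, so (5) gives (1). Each payment needs n+1 welfare computations.

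**Proof of (b).** Put M=40. Agent a has capacity 1, and agents z, 1, 2, 3 have capacity 2. The goods are four pairs $D_1,D_2,D_3,E$ and one further good g. In the profile $t^0$ the values of single goods are as follows, with all unlisted values equal to −1.

- Agent j∈{1,2,3} has value M on $D_j$ and M−2 on the other three pairs.
- Agent a has value M+1 on $D_1$, M on g, and M−2 on E.
- Agent z has value 1 on E.

Define three more profiles:

- $t^1$ is $t^0$ with z's values on E changed to −1;
- $t^2$ is $t^1$ with all values on E changed to −1;
- $t^3$ is $t^2$ with a's value for g changed to −1.

At $t^0$, the unique optimum gives $D_j$ to j, g to a, and E to z. Indeed, if a takes a good of $D_1$, it gains 1, agent 1 loses at least 2, and nobody else gains. If it does not, the stated bundle is each agent's unique best choice.

For the same reason, $t^1$ and $t^2$ have a common unique optimum, in which j gets $D_j$, a gets g, and E is unallocated. At $t^3$, every optimum splits $D_1$ between a and 1, gives $D_2$ and $D_3$ to agents 2 and 3, and allocates nothing else.

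At $t^0$, condition (1) towards z gives $U_j\ge U_z+2M-6$ for j=1,2,3, and $U_a\ge U_z+M-4$. Budget balance then gives

$$7M+2\ge5U_z(t^0)+7M-22,$$

so $U_z(t^0)<5$. Since E is unverified at $t^1$, Lemma 7 gives $U_z(t^1)<5$. Implementability gives $U_z(t^2)=U_z(t^1)<5$.

At $t^2$, agent z does not envy a, so $U_a(t^2)\le U_z(t^2)+M<M+5$. Since g is unverified at $t^3$, Lemma 7 gives $U_a(t^3)<M+5$.

At $t^3$, condition (1) gives $U_z\le U_a$, $U_1\le U_a$, and $U_j\le U_1+4$ for j=2,3. By budget balance,

$$6M+1\le5U_a(t^3)+8<5M+33.$$

This is false for M=40. ∎
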